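# Freezing transition and classification of phases in a lattice gas with irregularly ordered ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sasa's lattice gas, which is the triangular plaquette model in a field, is studied at low temperature for chemical potentials $\mu$ of order $Te^{-J/T}$ and of either sign. We prove that its liquid of density about $1/2$ freezes into three crystals of density about $2/3$, through a first-order transition at $\mu\simeq 6Te^{-J/T}$. We also determine all translation-invariant Gibbs states. Exactly two phases coexist on the self-dual line and exactly four on the freezing line. On both lines the distribution of the density converges to two point masses. This disproves, at low temperature, the conjectured continuum of pure states.

## 1. Introduction

A crystal is stable because a wall between two of its ground states costs an energy proportional to its length. This mechanism is absent when the ground states are generated by a cellular automaton, since an arbitrarily large pattern can then be inserted at the price of three defects. It is not clear which phases survive at positive temperature, or even whether their number is finite.

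Sasa [1] studied such a lattice gas, equivalent to the Newman–Moore model [2] in a field. From a duality relation and simulations he predicted a first-order transition on the self-dual line. He raised two further questions.

- He conjectured that the pure states at coexistence form a continuum labelled by the density, so that the distribution of the density need not have two peaks.
- He expected crystallization at densities above $1/2$, but left that regime aside.

The self-dual transition was later studied numerically [3, 4] and on Bethe lattices [5]. The crystalline energy minima were analysed in [6]. Rigorous work on mixing lengths and relaxation [7, 8] concerns zero field. A jump on the self-dual line does not by itself answer either question, and duality does not apply in the dense regime.

In this paper we answer both questions at low temperature. We first determine which invariant measures on the ground states can compete thermodynamically. We then prove a Peierls condition for blocks of side of order $e^{J/T}$, treating the ordered phases in real space and the liquid in the dual representation.

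Treating a fluctuating phase as a ground state on a coarse scale follows [9, 10]. The abstract contour theory is that of [11–13], and we count phases through tangent functionals as in [14]. The Peierls condition for this model is the new ingredient.

## 2. Model

We shear the triangular lattice into $\mathbb Z^2$. A configuration $\sigma\in\{0,1\}^{\mathbb Z^2}$ is identified with its set of occupied sites, and configurations are added modulo 2. Put $s_v=(-1)^{\sigma_v}$ and

$$(A\sigma)_v=\sigma_v+\sigma_{v+e_1}+\sigma_{v+e_2},\qquad (F\sigma)_v=\sigma_v+\sigma_{v+e_1}+\sigma_{v+2e_1}.$$

The triangle at $v$ is a *defect* if $(A\sigma)_v=1$, and each defect costs $J>0$. With $y=e^{-J/T}$ and $\lambda=\mu/T$, the grand partition function on a torus is

$$\Xi(y,\lambda)=\sum_\sigma y^{|A\sigma|}e^{\lambda|\sigma|}.$$

The solutions of $A\sigma=F\sigma=0$ form a set $\mathcal G$ of four configurations. One is the vacuum. The others are crystals, in which one of the three sublattices $i+2j\equiv\mathrm{const}\pmod 3$ is empty and the other two are full.

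**Main result:** All errors $o(\cdot)$ refer to $T\to0$.

**Theorem.** *Fix $U>6$. For every sufficiently small $T$ there are $R\in3\mathbb N$ and*

$$\lambda_1=\log\tanh\frac{J}{2T},\qquad \lambda_2=6y+24y^2+o(y^2)$$

*such that, for $|\lambda|\le Uy$, the ergodic $R\mathbb Z^2$-invariant Gibbs states are exactly the following.*

| Range | States |
|---|---|
| $\lambda<\lambda_1$ | gas |
| $\lambda=\lambda_1$ | gas and liquid |
| $\lambda_1<\lambda<\lambda_2$ | liquid |
| $\lambda=\lambda_2$ | liquid and three crystals |
| $\lambda>\lambda_2$ | three crystals |

*The gas and the liquid are translation invariant, with densities $\rho_{\rm g}=o(1)$ and $\rho_{\rm l}=\frac12+o(1)$. The crystals are translates of one another. Their sublattice densities are $o(1),1-o(1),1-o(1)$, with mean $\rho_{\rm c}$.*

*On the torus of side $\ell R$, as $\ell\to\infty$, the law of the density converges to*

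$$\tfrac12\delta_{\rho_{\rm g}}+\tfrac12\delta_{\rho_{\rm l}}\ \text{ at }\lambda_1,\qquad \tfrac14\delta_{\rho_{\rm l}}+\tfrac34\delta_{\rho_{\rm c}}\ \text{ at }\lambda_2 .$$

The equation $\lambda=\lambda_1$ is the self-dual line $\sinh(J/T)\sinh(\mu/T)=-1$ of [1]. Thus every translation-invariant Gibbs state of intermediate density on that line is a mixture of gas and liquid.

**Ground states:** Let $X=\{\sigma:A\sigma=0\}$, which is Ledrappier's system [15]. We use four elementary facts.

1. As a Laurent polynomial over $\mathbb F_2$, $A$ is prime and does not divide $F$. By its Newton polygon, every nonzero multiple of $A$ has at least three terms.
2. In a region without defects, $\sigma_v+\sigma_{v+de_1}+\sigma_{v+de_2}=0$ for $d=2^k$.
3. In $X$, a row is determined by the row above it up to flipping all its spins. The same holds for a column and the column to its right.
4. If $(F\sigma)_v=1$, then one of the six triangles at $v$, $v+e_1$, $v+e_2$ and $v+ie_1-e_2$ ($i=0,1,2$) is empty or is a defect. To see this, check the patterns $100,001,111,010$.

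For a translation-invariant probability measure $\nu$ on $X$, let $\phi$ be the conditional mean of $s_0$ given all rows above the origin. Define

$$I(\nu)=\nu\big(1-\sqrt{1-\phi^2}\big)\in[0,1].$$

This will be the free-energy cost of $\nu$ in units of $y$. It is affine in $\nu$, because the upper half-plane determines the ergodic component. The next lemma is related to Einsiedler's rigidity results [16], but we prove it directly.

**Lemma 1.** *We have $-I(\nu)/3\le\nu(s_0)\le I(\nu)$. If $\nu$ is ergodic and either bound is attained, then $\nu$ is Haar measure ($I=0$), or the vacuum or the uniform measure on the crystals ($I=1$).*

*Proof.* Let $m_j$ be the spatial average of $s$ along row $j$. Put $T_j=\{m_j\ne0\}$ and $D=\{|\phi|=1\}$, so that $\nu(D)\le I$. We first show that

$$\nu(T_{-d}\setminus D)\to0\qquad(d=2^k\to\infty).\tag{1}$$

Average row $0$ over each residue class modulo $2^k$, and let $v_k$ be the mean square of these averages. The sequence $v_k$ is nondecreasing and lies in $[m_0^2,1]$, so $v_{k+1}-v_k\to0$.

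Row $d$ determines row $0$ up to one sign per class, and hence determines $v_k$. Flipping row $d$ multiplies row $0$ by $(-1)^{\lfloor i/d\rfloor}$, up to such signs. This replaces $v_k$ by $v_{k+1}-v_k$. Therefore $v_{k+1}$ is determined by the rows above $d$.

Of the two candidates for row $d$, guess the one with the larger $v_k$. On $\{v_{k+1}\ge\delta\}$ the probability of a wrong guess tends to zero. After translation by $-de_2$, this event is some $E_k\supset\{m_{-d}^2\ge\delta\}$ with $\nu(1-|\phi|;E_k)\to0$. Hence $\nu(E_k\setminus D)\to0$, and (1) follows as $\delta\to0$.

By (1), $\nu(s_0)\le\nu(T_0)\le I$. Next, let $e_j$ be the density of empty triangles of side $d$ based on row $j$. Then $2m_j+m_{j+d}=4e_j-1$, and (1) gives

$$3\nu(s_0)=\nu\big(4e_{-2d}-1;\,T_{-2d}\cup T_{-d}\big)\ge-I-o_d(1).$$

This proves both bounds.

Suppose $I=0$. Then products of an odd number of spins in one row have mean zero. Every nontrivial character of $X$ can be written as such a product, so $\nu$ is Haar measure.

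Now let $\nu$ be ergodic with $I>0$. If $\nu(s_0)=I$, then a row is empty with positive probability. All rows above an empty row are empty, so $\nu$ is the vacuum.

If $\nu(s_0)=-I/3$, then $\nu(e_0;T_0\cup T_d)\to0$. Outside an event of vanishing probability, $T_d\setminus T_0$ would force $m_d\approx-1$, $m_{2d}\approx1$ and $m_{3d}\approx-3$, which is impossible. By stationarity, $\nu(T_0\triangle T_d)\to0$. Hence $e_{-d},e_0,e_d\to0$ in probability on $T_0$.

Fact 4 at scale $d$ now shows that the parity $\sigma_v+\sigma_{v+de_1}+\sigma_{v+2de_1}$ tends to zero in probability on $T_0$, for $v$ in row $0$. The same holds in each fixed higher row, since that row is a finite sum of translates of row $0$. By ergodicity, $\bigcup_{j\ge0}T_{-j}$ has full measure, so the parity tends to zero in probability without any restriction.

Flipping a row changes this parity. Thus each row is determined by those above it, and $I=1$. Then $\nu(s_0)=-1/3$, so there are no empty triangles, and $F\sigma=0$ by fact 4. ∎

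## 3. Statistical mechanics

**Duality relation:** Put $\theta=(1-y)/(1+y)$ and $t=-\tanh(\lambda/2)$, and let $\mathbb E$ be the uniform average over spins. Up to a factor $(1+y)(1+e^\lambda)/2$ per site, $\Xi$ equals

$$Z=\mathbb E\prod_v\big(1+\theta(-1)^{(A\sigma)_v}\big)(1+ts_v)=\sum_\omega\theta^{|\omega|}t^{|A^*\omega|},\tag{2}$$

where $A^*$ is the transpose of $A$. For $\lambda<0$ this is the duality of [1], which exchanges $y$ and $t$. For $\lambda>0$ the dual weights have both signs.

**Blocks:** Choose $R$ with $R/3$ a power of two and $300\le Ry<600$. Tile the lattice by $R\times R$ *blocks* $b$, and let $\tilde b$ be the concentric square of side $3R$. For a rectangle $B$, let $k_B$ be its number of defects and $M_B=\sum_{v\in B}s_v$. Set

$$a=y/20,\qquad u=\lambda/y,\qquad \varpi=\max\{0,\ u/6-1,\ -u/2-1\}.$$

Positive constants $C,c$ never depend on $T$, whereas $C_T$ may.

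To obtain derivatives later, we allow complex chemical potentials $\lambda_v$, constant on each of the three sublattices, with $|\lambda_v-\lambda|\le2R^{-2}$. We write $t_v=-\tanh(\lambda_v/2)$, while $t$ and $u$ keep their real values. This changes $|\prod_{v\in b}(1+t_vs_v)|$ only by a bounded factor.

**Small fluctuations:** By a *noisy measure* we mean a probability measure

$$\langle\,\cdot\,\rangle=\mathbb E\Big[\prod_v\big(1+\theta_v(-1)^{(A\sigma)_v}\big)\,\cdot\,\Big],\qquad 0\le\theta_v\le e^{-a},$$

with finitely many nonzero $\theta_v$. Each row is uniform, and successive rows follow the cellular automaton with independent noise. Moreover,

$$\Big\langle\prod_{v\in S}s_v\Big\rangle=\prod_{v\in\omega}\theta_v\ \text{ if }S=A^*\omega\text{ with }\omega\text{ finite},\qquad 0\ \text{ otherwise}.\tag{3}$$

Haar measure on $X$ satisfies (3) with all $\theta_v=1$.

**Lemma 2.** *If $f_b\ge0$ depends only on the spins in $\tilde b$, then $\langle\prod_bf_b\rangle\le\prod_b2\|f_b\|_{49}$.*

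*Proof.* For $\chi\in\mathbb F_2[x]$, let $h_d(\chi)$ be the total number of terms in the polynomials $(1+x)^j\chi$, $0\le j<d$. Let $g_d(\xi)=\sum e^{-\xi h_d(\chi)}$, summed over nonzero $\chi$ of degree at most $18d$. Writing $\chi=p(x^2)+xq(x^2)$ gives

$$h_{2d}(\chi)=h_d(p)+h_d(q)+h_d(p+q)+h_d(p+xq).$$

Any two of these four polynomials determine $\chi$, so at most one vanishes. Apply Hölder's inequality to the terms where one vanishes, and the Schwarz inequality to the rest. This gives

$$g_{2d}(\xi)\le4g_d(3\xi)+g_d(2\xi)^2.$$

Since $h_d\ge d$, the numbers $\gamma_d=g_d(5/d)$ satisfy $\gamma_{2d}\le\gamma_d(4e^{-5/2}+\gamma_d)$. As $\gamma_1<1/2$, we have $\gamma_d<1/2$ for every power of two.

Take $d=R/3$, so that $ad\ge5$. The spins in $\tilde b$ are determined by a segment of length $6R$ in its bottom row and by the noise above that segment. Condition on all rows lying at least $d$ steps below it. The Fourier coefficient of the segment at $\chi$ then has modulus at most $e^{-ah_d(\chi)}$. Its conditional law therefore has density at most 2 with respect to the uniform law.

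Blocks seven apart use disjoint noise variables. For a class of blocks congruent modulo 7, integration from the top down gives $\langle\prod f_b\rangle\le\prod2\langle f_b\rangle$. Hölder's inequality over the 49 classes finishes the proof. ∎

**Lemma 3.** *For each integer $K\ge2$ there is $c_K>0$ with the following property. In every noisy measure, for a rectangle $B$ with sides at most $r$ and even $p\le c_Kr$,*

$$\|M_B\|_p\le Cr\big(\sqrt p+p/\sqrt K\big),$$

*with $C$ independent of $K$. The same holds for $\sum_{v\in B}(-1)^{(F\sigma)_v}$.*

*Proof.* By (3), it suffices to treat Haar measure, which $F$ preserves. The row sums $Y_j$, read downwards, are conditionally symmetric martingale differences. For such differences [17],

$$\|M_B\|_p\le C\sqrt p\,\Big\|\sum_jY_j^2\Big\|_p^{1/2}.\tag{4}$$

Take a group of $K$ rows and let $Y\in\mathbb R^K$ be the vector of their sums. Read from right to left, its column increments $c_i$ are conditionally symmetric, and $\Sigma=\sum_ic_ic_i^{\mathsf T}$ is predictable.

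Each off-diagonal entry of $\Sigma$ is a sum of independent signs. By Hoeffding's inequality, $\|\Sigma\|\le2r$ outside an event of probability at most $K^2e^{-r/2K^2}$.

Integrate $\langle\exp(\xi\cdot Y-\xi\cdot\Sigma\xi/2)\rangle\le1$ over a centred Gaussian $\xi$ with covariance $(2r)^{-1}$ times the identity. The result is

$$\big\langle e^{|Y|^2/8r};\ \|\Sigma\|\le2r\big\rangle\le2^{K/2}.$$

On the exceptional event use $|Y|^2\le Kr^2$. For $p\le c_Kr$ we obtain $\||Y|^2\|_p\le Cr(K+p)$. Summing over at most $2r/K$ groups in (4) proves the lemma. ∎

Take $K$ large and apply Markov's inequality with $p$ a large multiple of the threshold for $|M_b|/R$. It follows that for each $h>0$ there is $\delta(h)>0$ such that

$$\big\langle e^{hy|M_b|};\ |M_b|\le\delta(h)R^2\big\rangle\le C(h).\tag{5}$$

We now fix $\epsilon\le\min\{1,\delta(49(U+2))\}$, small enough for the next lemma. Put $\bar y=(U+3)y$, which bounds both $ey$ and $|t_v|$.

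**Lemma 4.** *Let $(\mathcal A,G)$ be $(A,F)$ or $(A^*,1)$. Fix a finite set $\mathcal B$ of blocks and a finite set $E$ of sites. Consider the pairs $(\omega,P)$ of finite sets such that*

$$\mathcal A\omega=GP+E,$$

*where $P$ lies in the blocks of $\mathcal B$ and has at most $\epsilon R$ points in each.*

*(a) We have $\sum\bar y^{|P|}e^{-a|\omega|}\le C^{|\mathcal B|}$.*

*(b) Let $\mathcal B'\subset\mathcal B$ consist of blocks with $\tilde b\cap E=\emptyset$. Summing only over pairs for which $\omega\cup P$ meets every block of $\mathcal B'$, we have $\sum\bar y^{|P|}e^{-2a|\omega|}\le C^{|\mathcal B|}R^{-c|\mathcal B'|}$.*

*Proof.* (a) By (3), after a point reflection if necessary, $e^{-a|\omega|}$ is the expectation of the character $GP+E$ in a noisy measure. All such expectations are nonnegative, so we may allow repeated points in $P$. Let $M'_b$ be the sum over $v\in b$ of the characters $G\{v\}$. Then the sum in (a) is at most $\langle\prod_bf_b\rangle$, where

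$$f_b=\sum_{k\le\epsilon R}\frac{(\bar y|M'_b|)^k}{k!}.$$

By Lemma 3,

$$\|f_b\|_{98}\le1+\sum_{k\ge1}\big[C(k^{-1/2}+K^{-1/2})\big]^k.$$

This is bounded if $K$ is large and $98\epsilon\le c_K$. Now apply Lemma 2.

(b) We first show that $\omega$ has at least $3^k$ points within distance $2^{k+1}$ of any of its points around which $\mathcal A\omega$ vanishes to that distance. Each of the three triangles through a point of $\omega$ contains another point of $\omega$. This yields points in three different classes modulo 2. Repeating the argument at scales $2,4,\dots,2^{k-1}$ by fact 2 proves the claim.

Let $r$ be a power of two with $R^{0.7}/2<r\le R^{0.7}$. Take $b\in\mathcal B'$ and $v\in b\cap(\omega\cup P)$. Suppose that at most two points of $P$ lie within distance $20r$ of $v$. Then one of three concentric annuli of width $6r$ around $v$ contains no point of $P$.

If $\omega$ vanished within distance 3 of the middle of that annulus, the inner parts would satisfy $\mathcal A\omega'=GP'$ with $|P'|\le2$ and $(\omega',P')\ne(0,0)$. This contradicts fact 1. Hence one of two alternatives holds:

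- $|\omega\cap\tilde b|\ge r^{\log_23}$;
- three points of $P$ lie in one of $C(R/r)^2$ fixed squares of side $50r$ in $\tilde b$.

Keep a ninth of $\mathcal B'$ with disjoint $\tilde b$. In the first alternative, the spare factor $e^{-a|\omega|}$ supplies $e^{-cR^{0.1}}$. In the second, we sum over the three points separately. This multiplies $f_b$ by a function whose $L^{98}$ norm is at most $C(R/r)^2(\bar yr)^3\le CR^{-0.3}$. The Schwarz inequality and Lemma 2 give (b). ∎

We apply Lemma 4 to regions with few defects. Let $B$ be a rectangle inside a block, with $k_B\le\epsilon R$. Counting particles triangle by triangle and using fact 4 gives

$$|\sigma\cap B|\le\tfrac23|B|-\tfrac19|F\sigma\cap B|+CR.$$

Use this for $\lambda\ge y$. For $\lambda\le-y$ use $|F\sigma\cap B|\le3|\sigma\cap B|+CR$, and for $|\lambda|\le y$ use $|M_B|\le|B|$. In all three cases,

$$\prod_{v\in B}\frac{|1+t_vs_v|}{1+y}\le C\exp\big(y\varpi|B|-2a|F\sigma\cap B|\big).$$

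Let $V$ be a union of at most four rectangles in each block of a set $\mathcal B$. Its *boundary data* are the spins within distance 6 of its boundary. Fix these data, and put $\omega=V\cap F\sigma$ and $P=V\cap A\sigma$.

Then $P$ determines $\sigma$ in $V$. Also $A\omega=FP+E$, where $E$ is determined by the data and vanishes wherever they agree with an element of $\mathcal G$. Summing over configurations with at most $\epsilon R$ defects per block, we have, term by term,

$$2^{-|V|}\sum_{\sigma_V}\prod_{v\in V}\big(1+\theta(-1)^{(A\sigma)_v}\big)|1+t_vs_v|\le C^{|\mathcal B|}e^{y\varpi|V|}\sum_{(\omega,P)}y^{|P|}e^{-2a|\omega|}.\tag{6}$$

**Large fluctuations:** Given the rows above it, a row is an Ising chain. If its spins can be predicted from those rows, the chain loses entropy. We measure this loss by adding a predictable field.

A *test* consists of a number $z>0$ and a local function $f$ of the rows above the origin. In a rectangle $B$ with sides at most $2R$, let $f_v$ be the translate of $f$ when its window lies in $B$, and zero otherwise. The *score* of the test is

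$$S_B=k_B\log z+y\sum_{v\in B}\Big(f_vs_v+1-\sqrt{z^2+f_v^2}\Big).$$

Suppose in addition that $z=1$, that $|f|\in\{0,\kappa\}$ with $\kappa\ge10$, and that both sides of $B$ are at least $R$. In that case we add to the score the *surface term* $\frac1{100}\sum_jr_j(1-r_j)$, where $r_j$ is the fraction of sites in row $j$ with $f_v\neq0$. Tests that read columns from right to left are defined symmetrically.

**Lemma 5.** *Fix the rows above a given row. Regard $\frac12(1+\theta(-1)^{(A\sigma)_v})$ as a matrix in $(s_v,s_{v+e_1})$. The product of these matrices across $B$, including this row's share of $e^{S_B}$, has norm at most $e^{Cy}$. Here $C$ depends on the test.*

*Proof.* Let $\mathsf X,\mathsf Z$ be the Pauli matrices, and omit the surface term for the moment. After commuting factors $\mathsf X$ to one end, the matrix at $v$ is $e^{yH_v}+O(y^2)$, with

$$H_v=z\mathsf X\pm f_v\mathsf Z-\sqrt{z^2+f_v^2}\le0.$$

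This proves the claim for tests without a surface term.

For the surface term, evolve a real vector by $\psi'=H\psi$, spending time $y$ at each site. The total time exceeds 1. Let $\xi$ be the normalized expectation of $\mathsf X$, and let $l=-(\log\|\psi\|)'\ge0$. Then:

- $|\xi'|\le8\sqrt{1+f^2}$ always;
- $l\ge0.2$ if $f=0$ and $\xi\le0.8$;
- $l\ge0.1\sqrt{1+f^2}\geq1$ if $f\ne0$ and $\xi\ge0.6$.

If $\xi$ crosses $[0.6,0.8]$, then $\int l\ge1/400$. Otherwise $\int l\ge\min\{(1-r_j)/5,\ r_j\}$. In both cases $\int l\ge r_j(1-r_j)/100$. ∎

Call a configuration in a block

- *solid* if $k_b\le\epsilon R$;
- *fluid* if $k_b>\epsilon R$ and $|M_b|\le\epsilon R^2$;
- *rough* otherwise.

A label $\iota_b\in\{0,1\}$ will record whether the block carries the field. A *costly rectangle* is one of the following:

- a rough block;
- a solid block with $\iota_b=0$;
- a domino formed by a solid block with $\iota_b=1$ and a fluid block.

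On a domino we allow either one test or a separate test on each block.

**Lemma 6.** *(a) For every $\gamma>0$ there is a finite list of row tests with the following property for small $y$. For every rectangle $B$ inside a block and every configuration, some test in the list satisfies*

$$\max\{0,tM_B\}\le S_B+y\varpi|B|+\gamma R.$$

*(b) There are $c_0>0$ and a finite list of row and column tests such that, for small $y$, every costly rectangle has a test with*

$$\sum_{b\subset B}\iota_b\,tM_b\le S_B+y\varpi|B|-c_0R.$$

*Proof.* Enumerate a countable dense family of tests. If either assertion failed, there would be a sequence with $y\to0$ that defeats ever longer initial lists, with $c_0\to0$ in (b). It suffices to find one fixed test that succeeds along a subsequence.

Very thin rectangles in (a) are handled by the trivial test $(1,0)$. If $k_B/R$ is unbounded, the test $(2,0)$ succeeds. We may thus assume that $u$ converges and that the empirical measure in $B$ converges to an invariant measure $\nu$ on $X$. In (b) we also assume that the labels are fixed and that the empirical measures of the blocks converge to measures $\nu_b$.

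We have $\sup_f(f\phi-\sqrt{1+f^2})=-\sqrt{1-\phi^2}$. By martingale convergence, tests with $z=1$ therefore make $\lim S_B/(y|B|)$ as close to $I(\nu)$ as we wish. Lemma 1 gives

$$-\iota\,\frac u2\,\nu(s_0)\le I(\nu)+\varpi\qquad(\iota=0,1).\tag{7}$$

This proves (a). Since $I$ is affine, it also proves (b) unless (7) is an equality for every $\nu_b$.

In the remaining case, Lemma 1 shows that $\nu$ is a mixture of Haar measure, with weight $1-q$, and a measure on $\mathcal G$, with weight $q$. Blocks with $\iota_b=0$ have $\nu_b$ equal to Haar measure. We need a score of at least $qy|B|+cR$.

Let $f=\kappa(-1)^{g_0}$ if $\sigma$ agrees with some $g\in\mathcal G$ on $[1,K]^2$, and let $f=0$ otherwise. Under Haar measure, $f\neq0$ with probability at most $4\cdot2^{-K}$. There are three cases.

*Case $q=0$.* No block is rough, so some block is solid. On that block the test $(1/2,0)$ scores at least $yR^2/2-\epsilon R\ge R$. On the other block, if any, use the trivial test.

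*Case $q=1$.* All $\iota_b$ equal 1, so some block has $k_b>\epsilon R$. The test $(2,f)$ scores at least $(1-2/\kappa-o(1))y|B|+\epsilon R\log2$. This suffices for large $\kappa$.

*Case $0<q<1$.* Without the surface term, the test $(1,f)$ scores at least

$$\big(q-1/\kappa-C\kappa2^{-K}-o(1)\big)y|B|.$$

The variance of $1\{f_v\ne0\}$ over $B$ is at most its mean variance along rows plus its mean variance along columns. For large $K$, one of the two readings therefore has a surface term of at least $Rq(1-q)/400$. Choose $\kappa$ large, and then $K$ large. ∎

**Contours:** Write $Z=\mathbb E\prod_b\Pi_b\Phi_b$, where

$$\Pi_b=\prod_{v\in b}\big(1+\theta(-1)^{(A\sigma)_v}\big),\qquad\Phi_b=\prod_{v\in b}(1+t_vs_v).$$

Put $n=\lfloor R/\sqrt{\log R}\rfloor$, and let $Q_b$ be the part of $\Phi_b$ of degree at most $n$ in the $t_v$. In each block we use the identity

$$\Pi_b\Phi_b=\Pi_b\Phi_b1\{k_b\le n\}+\Pi_bQ_b+\Pi_b\big(\Phi_b1\{k_b>n\}-Q_b\big).$$

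We call the three terms *ordered*, *liquid* and *remainder*. Two of them are split further.

- The ordered term is split into five parts. In the part of *pure type* $g\in\mathcal G$, the configuration equals $g$ on all triangles of $b$. The fifth part is the rest.
- If $b$ and its eight neighbours all carry the liquid term, that term is split into $1$, of *pure type* liq, and $\Pi_bQ_b-1$.

To identify Gibbs states we also allow a perturbation $\prod_be^{O_b}$. Here $O_b$ is the translate of a small complex function $O$ of the spins in a fixed square of blocks. We expand it first, writing $e^{O_b}=1+(e^{O_b}-1)$. The blocks in the chosen squares are *marked*, and keep $\Pi_b\Phi_b$ unsplit. The choices that give a prescribed set of $m$ marked blocks contribute at most $\epsilon_O^m$, where $\epsilon_O\to0$ as $O\to0$.

A block is *correct* if it and its eight neighbours have the same pure type. Connect incorrect blocks through edges and corners. The components of diameter less than $\ell/2$, labelled by the adjacent pure types, are the *contours*. The union of the other components is the *network*.

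The spins in a correct ordered block are prescribed, and those in a correct liquid block occur in no factor. The average therefore factorizes exactly:

$$Z=\sum\ \prod_qw_q^{N_q}\prod_Y\mathcal W(Y).\tag{8}$$

The sum runs over matching collections of contours and at most one network. The number of correct blocks of type $q$ is $N_q$, and

$$w_{\rm liq}=1,\qquad w_g=\prod_{v\in b}\frac{1+t_v(-1)^{g_v}}{1+y}.$$

The weight $\mathcal W(Y)$ is the average of the factors in $Y$, summed over the allowed choices of terms. It may be negative. We put $w=\max_q|w_q|$, so that $\log w=y\varpi R^2+O(1)$.

**Peierls condition:** The following estimate is the centre of the proof. Here $|Y|$ counts blocks.

**Proposition 7.** *Let $T$ be small. Let $O$ be small enough, given $T$ and its support, and let $\ell\ge\ell_0(T)$. Then every contour and every network satisfies*

$$|\mathcal W(Y)|\le(e^{-\tau}w)^{|Y|},\qquad\tau=c\sqrt{\log R}.$$

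*Proof.* Fix one of the $C^{|Y|}$ choices of terms, and let $\mathcal W$ be its contribution.

Choose a row and a column of blocks that together meet $Y$ in at most $2|Y|/\ell$ blocks, and that avoid $Y$ if it is a contour. Count those blocks of $Y$ as marked too. The rest of $Y$ then lies in a planar square. Let $m$ be the total number of marked blocks. Their factors will simply be bounded by $C_T$.

Call a block *special* if it is marked, carries the remainder, or carries an unsplit liquid term. Let $N_s$ be the number of special blocks. We prove the two bounds

$$|\mathcal W|\le C_T^m(Cw)^{|Y|}\,e^{CRN_s}R^{-c|Y|},\tag{9}$$

$$|\mathcal W|\le C_T^m(Cw)^{|Y|}\,e^{-cnN_s}.\tag{10}$$

If $RN_s$ is less than a small multiple of $|Y|\log R$, use (9). Otherwise use (10). Either way we gain $e^{-c|Y|\sqrt{\log R}}$. The factor $C_T^m$ is absorbed by taking $O$ small and $\ell$ large. So (9) and (10) imply the proposition.

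*Proof of (9).* In the non-special liquid blocks, expand $\Pi_bQ_b$ in characters. The terms are indexed by a set $\omega$ of triangles and a set $P$ with at most $n$ sites per block. Their coefficients are bounded by $e^{-2a|\omega|}\bar y^{|P|}$.

The spin average vanishes unless $E=A^*\omega+P$ lies along the boundaries of special blocks. There are $e^{CRN_s}$ possibilities for $E$. For each of them, bound the remaining character by 1.

Let $V$ be the union of the non-special ordered blocks. Its boundary data are prescribed next to correct blocks, and have $e^{CRN_s}$ possibilities elsewhere. Apply (6) for each possibility.

Each unmarked special factor is at most $e^{CR}\Pi_b$ in modulus, and products of the $\Pi_b$ have mean 1.

Two different pure types cannot share an edge. So at least $|Y|/9$ blocks of $Y$ are special or not pure. In a non-special block that is not pure, the corresponding set $\omega\cup P$ is nonempty. All but $CN_s$ of these blocks have $\tilde b$ disjoint from $E$. Applying Lemma 4(b) to the liquid part and to the ordered part gives (9).

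*Proof of (10), step 1: absolute values.* For $|\xi|=2$ we have $|\prod_{v\in b}(1+\xi t_vs_v)|\le Ce^{2|tM_b|}$. Cauchy's estimate gives

$$|Q_b|\le Ce^{2|tM_b|},\qquad|\Phi_b-Q_b|\le C2^{-n}e^{2|tM_b|}.$$

Also $|Q_b|\le\sum_{k\le n}(CR)^k/k!=e^{o(R)}$. Hence the modulus of each unmarked factor is bounded by a sum of boundedly many terms from four classes.

- *Free:* the constant 1. This arises only from a split liquid term.
- *Solid:* $\Pi_b|\Phi_b|$ on solid configurations. We retain any pure-type indicator, and the condition $k_b>n$ if the term comes from a remainder.
- *Fluid:* $\Pi_b\min\{Ce^{2|tM_b|},\,e^{o(R)}\max(1,e^{tM_b})\}$ on fluid configurations. There is an extra factor $2^{-n}$ if the term comes from a remainder.
- *Wild:* $\Pi_b\,e^{o(R)}e^{\iota_btM_b}$ on configurations for which $b$ alone is a costly rectangle.

Fix a class for each block. A block is *severe* if it is marked, wild, or solid with a fluid block across an edge. Let $N$ be the number of severe blocks.

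Free blocks never touch solid ones. So wherever a solid block touches a non-solid one, a severe block touches the same point. An unsplit liquid block has a neighbour that is ordered, marked or a remainder. Thus $N_s$ is at most $C$ times the sum of $N$ and the number of solid or fluid remainders. The fluid remainders already carry $2^{-n}$. It remains to gain $e^{-cRN}$, and a factor $e^{-cn}$ for each solid remainder.

*Step 2: large total deviation.* Let $\alpha\ge1$ be a constant to be chosen, and put $\delta=\delta(49(U+1+\alpha))$. Define

$$\mathcal D=\sum_{b\ \rm solid}\big(k_b+a|F\sigma\cap b|\big)+\sum_{b\ \rm fluid}\alpha_b\,y|M_b|,$$

where $\alpha_b=\alpha$ if $|M_b|\le\delta R^2$ and $\alpha_b=1$ otherwise. Each solid remainder contributes at least $n$ to $\mathcal D$.

We claim that the average of the product of the class terms, multiplied by $e^{\mathcal D}$, is at most

$$C(\alpha)^{|Y|}\,w^{|Y|}\,e^{C_1RN},\tag{11}$$

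with $C_1$ independent of $\alpha$. Indeed, conditioning on the boundary data of the solid region costs $e^{CRN}$. The solid region is then bounded by (6) and Lemma 4(a). The remaining factors $\Pi_b$ define a noisy measure. In that measure the wild blocks contribute at most $e^{CRN}$, and the fluid blocks are bounded by Lemma 2 and (5).

Put $C_2=2(C_1+1)$. On $\{\mathcal D\ge C_2RN\}$, the bound (11) gains $e^{-RN}$ with a factor $e^{-\mathcal D/2}$ to spare. This proves (10) for that part of the average.

*Step 3: separating the solid region.* Now suppose $\mathcal D<C_2RN$. It suffices to gain $e^{-cRN}$, since this also pays for the solid remainders.

Let $L$ be a large constant. Draw the grid of squares of side $LR$ with corners in $(i,i)+LR\mathbb Z^2$. Let $\Delta$ consist of all non-solid blocks of $Y$, together with the part of $Y$ in squares within distance $3R$ of a severe block. Put $V=Y\setminus\Delta$.

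Except where it meets correct blocks, the boundary of $V$ lies on grid lines and touches no non-solid block of $Y$. This part consists of at most $CLN$ segments, of total length at most $CLRN$.

Call a site *flawed* if $\sigma$ agrees with no element of $\mathcal G$ on the square of radius 7 around it. At most $CR\mathcal D\le CR^2N$ sites with solid surroundings are flawed. Averaging over $0\le i<LR$, we find a grid for which at most $CRN/L$ boundary sites of $V$ are flawed.

The boundary data are specified by the flawed sites, the spins near them, and an element of $\mathcal G$ for each intervening stretch. Including the choice of $i$, the number of possibilities is at most

$$\exp\Big[RN\Big(C\frac{\log L}{L}+o(1)\Big)\Big].\tag{12}$$

For fixed data, the sums over $V$ and $\Delta$ factorize. By (6) and Lemma 4(a), the sum over $V$ is at most $C^{|Y|}e^{y\varpi|V|}$.

*Step 4: the region $\Delta$.* It contains at least $c(N-m)$ disjoint costly rectangles. For at least half of them, Lemma 6(b) gives tests with the same reading direction, say rows. Use those tests, each of which gains $c_0R$.

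On the other fluid blocks with $|M_b|\le\delta R^2$, use the trivial test. Their total error is at most $C\mathcal D/\alpha+C|Y|$.

The remaining blocks and pieces of blocks, apart from free and marked ones, form at most $C(L,\delta)N$ rectangles. This is because at most $CN/\delta$ fluid blocks have $|M_b|>\delta R^2$. On these rectangles use Lemma 6(a).

There are at most $C^{|Y|}$ assignments of tests, and we sum over all of them. For each assignment, the weight in $\Delta$ is at most the product of the triangle factors, the factor $C^{|Y|}e^{y\varpi|\Delta|+\sum S_B}$, and

$$\exp\Big[-cc_0R(N-m)+RN\Big(\frac C\alpha+C(L,\delta)\big(\gamma+o(1)\big)\Big)\Big].\tag{13}$$

Here $|\Delta|$ counts sites.

Now sum over the spins row by row, starting from the lowest row. Each row sum is the trace of a product of matrices, of three kinds.

- Tested rectangles are bounded by Lemma 5.
- Free, marked and correct liquid blocks give the projection on constants.
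- Passages through $V$ or through correct ordered blocks, whose weights have already been extracted, give rank-one matrices of norm 1 between prescribed spins.

Each row contains a rank-one factor, so its trace is at most the product of the norms. The total is at most $C^{|Y|}$.

Finally, choose $L$ and $\alpha$ large, then $\gamma$ small, and then $T$ small. The constants $c_0$ and $C_2$ do not depend on these choices. The product of (12) and (13) is then at most $C_T^me^{-cRN}$. This proves (10). ∎

**Thermodynamic transitions:** We use the following form of Pirogov–Sinai theory. It is due to Borgs and Imbrie [11] and Borgs and Kotecký [12]. See [13, sections 4 and 5] for abstract contour models with networks and weights that need not be positive.

> Suppose (8) holds with finitely many phases and translation-invariant real weights, depending smoothly on finitely many real parameters. Suppose that $w_q>0$, that the first two derivatives of $\log w_q$ are bounded by a constant $M$, and that $|\partial^j\mathcal W(Y)|\le(M|Y|)^j(e^{-\tau}w)^{|Y|}$ for $j\le2$. If $\tau$ is large enough, there are $C^1$ functions $f_q$ such that $f_q-\log w_q$ and its first derivatives are $O(e^{-\tau/2})$, and
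> $$Z=\sum_qe^{\ell^2f_q}+o\big(e^{\ell^2\max_qf_q}\big)\qquad(\ell\to\infty),\tag{14}$$
> locally uniformly in the parameters.

Our parameters are the three numbers $R^2\lambda_v$ and the suitably rescaled values of $O$. The weights are analytic in them, and Proposition 7 holds for complex values. Cauchy's estimate therefore gives the derivative bounds, with a slightly smaller $\tau$. The pressure per block is $\max_qf_q$ plus the explicit smooth term removed in (2).

We now count the Gibbs states. Fix $\lambda$, and let $\mathcal S$ be the set of phases that maximize $f_q$. The $R\mathbb Z^2$-invariant Gibbs states form a simplex $\mathcal K$. For any finite family of perturbing observables, their expectations over $\mathcal K$ form the subdifferential of the pressure [18, chapters 14–16]. Here that subdifferential is the convex hull of $|\mathcal S|$ gradients.

Let $O$ range over all functions on a large square. Distinct ergodic states have linearly independent marginals on a sufficiently large square. Hence $\mathcal K$ has at most $|\mathcal S|$ extreme points.

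Next vary the three sublattice potentials. The gradients are the sublattice densities, and are within $o(1)$ of

- $(0,0,0)$ for the vacuum;
- $(\frac12,\frac12,\frac12)$ for the liquid;
- the permutations of $(0,1,1)$ for the crystals.

The values of $w_q$ show that the vacuum and a crystal never both belong to $\mathcal S$. The gradients with $q\in\mathcal S$ are therefore affinely independent. So there are exactly $|\mathcal S|$ ergodic states, with these densities.

Lattice translations permute the ergodic states. They must fix the gas and the liquid, and they permute the crystals cyclically. In particular, if one crystal belongs to $\mathcal S$, all three do.

As functions of $R^2\lambda$, the differences $f_{\rm vac}-f_{\rm liq}$ and $f_{\rm crystal}-f_{\rm liq}$ have slopes $-\frac12+o(1)$ and $\frac16+o(1)$. Each vanishes exactly once, at $\lambda_1=-2y+o(y)$ and at $\lambda_2$ respectively. This gives the table in the theorem.

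The freezing point satisfies $\log w_{\rm crystal}=o(1)$, that is,

$$\frac23\lambda_2=\log(1+y)+\log\frac{1+e^{\lambda_2}}2+o(y^2).$$

Expanding gives $\lambda_2=6y+24y^2+o(y^2)$.

To locate $\lambda_1$ exactly, let $t_1(y)=y+o(y)$ be the corresponding value of $t$. Duality (2) maps a point where the pressure is not differentiable to another such point. Hence $t_1(t_1(y))=y$.

Suppose $t_1(y)\neq y$, and call the two numbers $y_-<y_+$. For $y_-<t<y_+$, the system would be a liquid at $y_-$ and a gas at $y_+$. But the model is ferromagnetic for $t>0$, so Griffiths' inequality [19] makes the density nondecreasing in $y$. This is a contradiction. Thus $t_1(y)=y$, which means $\lambda_1=\log\tanh(J/2T)$.

Finally, at either transition point, (14) gives

$$\frac{\Xi\big(y,\lambda+\xi/(\ell R)^2\big)}{\Xi(y,\lambda)}\longrightarrow\frac1{|\mathcal S|}\sum_{q\in\mathcal S}e^{\xi\rho_q}\qquad(\xi\in\mathbb R),$$

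where $\rho_q$ is the density of phase $q$. The left side is the Laplace transform of the density. This proves the two limit laws and completes the proof of the theorem. ∎

## 4. Future problems

Our result is restricted to low temperature and to the window $|\mu|\le UTe^{-J/T}$, which contains both transitions. The compactness argument in Lemma 6 gives no numerical temperature threshold. A quantitative version of Lemma 1 would be a first step towards the temperatures simulated in [1]. The terminal point of the self-dual line and the continuation of the freezing line to higher temperatures remain to be understood. We have also not excluded extremal Gibbs states that are not $R\mathbb Z^2$-invariant, such as states containing an interface.

The argument for an irregularly ordered phase in [1] was based on ground states of a finite system at fixed density. It does not conflict with our theorem, which takes the thermodynamic limit first and distinguishes the phases on the scale $e^{J/T}$. It would be interesting to describe the crossover at that scale and to determine the shapes of droplets.

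Finally, the freezing constant 6 comes from the extremal inequality in Lemma 1. For other linear cellular automata, the corresponding inequality may have further extremizers. These would be natural candidates for intermediate phases between the liquid and the crystal.

## References

[1] S. Sasa, Thermodynamic transition associated with irregularly ordered ground states in a lattice gas model, arXiv:1006.4972.

[2] M. E. J. Newman and C. Moore, Phys. Rev. E 60 (1999) 5068.

[3] J. P. Garrahan, Transition in coupled replicas may not imply a finite temperature ideal glass transition in glass forming systems, arXiv:1311.5827.

[4] R. M. Turner, R. L. Jack and J. P. Garrahan, Overlap and activity glass transitions in plaquette spin models with hierarchical dynamics, arXiv:1504.05076.

[5] G. Biroli, C. Rulquin, G. Tarjus and M. Tarzia, Role of fluctuations in the phase transitions of coupled plaquette spin models of glasses, arXiv:1606.08268.

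[6] K. Sfairopoulos and J. P. Garrahan, The quantum Newman-Moore model in a longitudinal field, arXiv:2409.09235.

[7] P. Chleboun, A. Faggionato, F. Martinelli and C. Toninelli, Mixing length scales of low temperature spin plaquettes models, arXiv:1707.03036.

[8] L. Bartholdi, I. Hartarsky and I. Mitrofanov, Super-Arrhenius relaxation of the triangular plaquette model in any dimension, arXiv:2606.16259.

[9] J. Bricmont, K. Kuroda and J. L. Lebowitz, Commun. Math. Phys. 101 (1985) 501.

[10] J. L. Lebowitz, A. Mazel and E. Presutti, J. Stat. Phys. 94 (1999) 955.

[11] C. Borgs and J. Z. Imbrie, Commun. Math. Phys. 123 (1989) 305.

[12] C. Borgs and R. Kotecký, J. Stat. Phys. 61 (1990) 79.

[13] M. Biskup, C. Borgs, J. T. Chayes and R. Kotecký, J. Stat. Phys. 116 (2004) 97.

[14] J. Fröhlich, L. Rey-Bellet and D. Ueltschi, Quantum lattice models at intermediate temperature, arXiv:math-ph/0012011.

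[15] F. Ledrappier, C. R. Acad. Sci. Paris A 287 (1978) 561.

[16] M. Einsiedler, Bull. London Math. Soc. 36 (2004) 321.

[17] P. Hitczenko, Probab. Theory Relat. Fields 86 (1990) 225.

[18] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed., de Gruyter, 2011.

[19] D. G. Kelly and S. Sherman, J. Math. Phys. 9 (1968) 466.
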